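\documentclass[preprint,aps]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lo}{\mathcal{L}}

\begin{document}

\title{Existence of Charged Taub-NUT Solutions in Lovelock-Maxwell Gravity of Any Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the charged Taub-NUT metrics of Lovelock-Maxwell gravity in $2k+2$ dimensions are real, smooth and complete. At every order, we write the equation for the metric function as an average of the vacuum polynomial of the theory with a positive weight. For Gauss-Bonnet-Maxwell gravity this gives necessary and sufficient conditions in every even dimension. The base space must be $\CP^k$, the charge must lie below a unique critical value, and a further closed-form inequality must hold, which can force the charge to be nonzero. At arbitrary order we find regular NUT solutions up to a sharp critical charge when the vacuum polynomial is monotonic, or is convex and obeys one condition at the nut. We also prove that every regular Einstein-Maxwell NUT solution survives small Lovelock corrections, which is the existence part of the first conjecture of Dehghani, Mann and Hendi. For generic couplings we prove the converse part at every order, with at most finitely many exceptions among the product base spaces. We find that the second conjecture is false, since $S^2\times T^{2k-2}$ generically supports no solution at all.
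\end{abstract}

\maketitle

\section{Introduction}

Higher-curvature terms are expected in the low-energy limit of string theory \cite{Zw}. Among theories containing such terms, Lovelock gravity \cite{Lov} is distinguished by its second-order field equations. Its static black holes are roots of a polynomial \cite{Wh}, and the equations restrict the geometry of their horizons \cite{Ray}. Taub-NUT spaces are among the few twisted geometries for which a similar algebraic description is available.

The four-dimensional Taub-NUT metric \cite{TN} was extended to circle fibrations over Einstein-K\"ahler spaces in Ref.~\cite{PP}, and charged in Ref.~\cite{Aw}. Dehghani and Mann \cite{DM} constructed the Gauss-Bonnet solutions and proposed two conjectures on the base spaces which admit NUTs. Dehghani and Hendi \cite{DH} added a Maxwell field, worked out six, eight and ten dimensions in detail, and found an upper bound on the charge. They later stated the conjectures for general Lovelock gravity \cite{HD}. The charged cubic solution in eight dimensions was given in Ref.~\cite{CFQ}. The most general local result is that of Corral, Diez, Flores-Alfonso, Merino and Sanhueza \cite{Cor}. They obtained a polynomial equation at arbitrary order for Lovelock-constant bases, together with a charged extension in which the potential at infinity vanishes. Thermodynamics has been studied in Refs.~\cite{Th}, and branch singularities of pure Gauss-Bonnet NUT metrics in Ref.~\cite{MD}.

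A polynomial equation does not by itself give a solution, because its real roots may merge and disappear between the nut and infinity. To our knowledge this problem has not been solved in general dimension or order, and the conjectures have remained open. In this paper we show that the polynomial is an average of the static one with a positive weight, so that monotonicity and convexity can be used to follow its roots. We obtain the exact domain of existence in Gauss-Bonnet-Maxwell gravity and existence theorems at every order. We prove the first conjecture, apart from finitely many undecided cases of its converse part, and disprove the second.

The paper is arranged as follows. Section~\ref{field} contains the field equations and the conjectures. In Sec.~\ref{gen} we integrate the equations and determine the allowed base spaces. Gauss-Bonnet gravity is treated in Sec.~\ref{gb} and arbitrary order in Sec.~\ref{lov}. Section~\ref{con} contains concluding remarks.

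\section{Field Equations}\label{field}

For algebraic curvature tensors on a Euclidean space of dimension $d$, define
\begin{equation}
\langle R_1\cdots R_j\rangle=\frac{(d-2j)!}{2^j\,d!}\,
\delta^{a_1\cdots a_{2j}}_{b_1\cdots b_{2j}}\,
(R_1)^{b_1b_2}_{a_1a_2}\cdots (R_j)^{b_{2j-1}b_{2j}}_{a_{2j-1}a_{2j}} .
\end{equation}
The tensor $I$ of unit sectional curvature acts as a unit inside the bracket. We normalize the Lovelock tensor $\G_j[R]$ so that its value on a unit vector is $\langle R^j\rangle$, computed on the orthogonal hyperplane. In $2k+2$ dimensions, $k\ge2$, the equations of order $n$ are
\begin{equation}
k(2k+1)\sum_{j=0}^n a_j(\G_j)_{\mu\nu}
=-2\mathcal F_{\mu\rho}\mathcal F_\nu{}^\rho+\tfrac12 g_{\mu\nu}\mathcal F_{\rho\sigma}\mathcal F^{\rho\sigma},
\qquad \nabla_\mu\mathcal F^{\mu\nu}=0, \label{eom}
\end{equation}
where $\mathcal F=dA$, $2\le n\le k$ and $a_n\neq0$. In the notation of Ref.~\cite{DH},
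\[
a_0=-\frac{\Lambda}{k(2k+1)},\qquad a_1=1,\qquad a_2=(2k-1)(2k-2)\alpha .
\]
The vacua of constant curvature $\lambda$ are the zeros of
\begin{equation}
\Upsilon(\lambda)=\sum_{j=0}^n a_j\lambda^j .
\end{equation}
We call the theory \emph{generic} if $\Upsilon'\Upsilon''\neq0$ at every complex zero of $\Upsilon$. For $n=2$ this means $\Delta\equiv1-4a_0a_2\neq0$.

We consider the real Euclidean fields
\begin{equation}
ds^2=F(r)(d\tau+N\mathcal A)^2+\frac{dr^2}{F(r)}+\rho^2g_\B,\qquad
A=h(r)(d\tau+N\mathcal A), \label{ans}
\end{equation}
where $\rho^2=r^2-N^2$ and $N>0$. The base $\B$ is a K\"ahler manifold of real dimension $2k$, and $d\mathcal A$ is twice its K\"ahler form. Factors $\CP^d$, including $S^2=\CP^1$, are normalized to have Ricci tensor equal to the metric.

As in Ref.~\cite{DH}, a \emph{non-extremal NUT} satisfies
\[
\text{(i) } F(N)=0,\qquad \text{(ii) } F'(N)=\frac1{(k+1)N},\qquad \text{(iii) } h(N)=0 .
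\]
An \emph{extremal NUT} has $F'(N)=0$ in place of (ii). We call a NUT \emph{regular} if it is smooth at $r=N$, has $F>0$ for all $r>N$, and approaches a vacuum $\lambda_*$ with $\Upsilon'(\lambda_*)>0$.

The conjectures \cite{DM,DH,HD} are the following. 1) Each non-extremal NUT of Einstein gravity without a curvature singularity at $r=N$ has a Lovelock counterpart, which reduces to it as the couplings vanish. Conversely, the singular ones have no counterpart. 2) Extremal NUTs exist whenever $\B$ is a product of 2-tori and at most one 2-sphere.

\section{The $(2k+2)$-dimensional Solutions}\label{gen}

\subsection{K\"ahler Curvature Identities}

Let $\Theta$ be the curvature tensor of constant holomorphic sectional curvature $4$, and put
\begin{equation}
\ell_j=\prod_{i=0}^{j-1}\frac{2(k+1-i)}{2k-1-2i},\qquad
\kappa_j=\frac{\langle (R^\B)^j\rangle}{\ell_j},\qquad 0\le j\le k .
\end{equation}
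We need two facts about a product $Q$ of $j<k$ K\"ahler curvature tensors on $\B$. The first is
\begin{equation}
\langle Q\,\Theta\rangle=\frac{\ell_{j+1}}{\ell_j}\langle Q\rangle . \label{twist}
\end{equation}
The second is that multiplying $Q$ by tensors built from $g_\B$ and the complex structure $J$ changes the trace-free part of its Lovelock tensor only by a factor independent of $Q$.

To prove them we use the algebra of double forms \cite{Ku}. Introduce anticommuting variables $\theta^a,\phi^a$ and set $\hat g=\theta^a\phi^a$ and $\hat R=-\frac14R_{abcd}\theta^a\theta^b\phi^c\phi^d$. Let $[\,\cdot\,]$ be the top coefficient, normalized by $[e^{\hat g}]=1$. Then
\begin{equation}
\langle Q\rangle=\frac{2^j(2k-2j)!}{(2k)!}\,[e^{\hat g}\hat Q]. \label{ber}
\end{equation}
Inserting $s_{ab}\theta^a\phi^b$ gives, up to normalization, the contraction of the Lovelock tensor with a symmetric tensor $s$.

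In a unitary frame write $(\zeta_1,\zeta_2)=(\theta,\phi)$ and $M_{\alpha\beta}=\sum_i\zeta^i_\alpha\bar\zeta^i_\beta$. Then $\hat g=M_{12}-M_{21}$, all bilinears made from $J$ are linear in $M$, and $\hat\Theta\propto\det M$. A K\"ahler tensor $R_{i\bar\jmath l\bar m}$ is symmetric in $i,l$ and in $\bar\jmath,\bar m$. Hence $\hat Q$, like the top coefficient, is invariant under $SL(2)\times SL(2)$ acting separately on the Greek indices of $\zeta$ and $\bar\zeta$. For a $2\times2$ matrix $X$ and Hermitian $s$, covariance and homogeneity give
\[
[e^{X\cdot M}\hat Q]=c\,(\det X)^{k-j},\qquad
[e^{X\cdot M}s_{i\bar l}\zeta^i_\alpha\bar\zeta^l_\beta\,\hat Q]=c_s\frac{\partial(\det X)^{k-j}}{\partial X_{\alpha\beta}},
\]
with $c$ and $c_s$ independent of $X$. Tensors $s$ of type $(2,0)$ or $(0,2)$ give zero.

Inserting a polynomial in $M$ amounts to differentiating in $X$, which proves the second fact. Cayley's identity $\det(\partial_X)(\det X)^i=i(i+1)(\det X)^{i-1}$, together with Eq.~(\ref{ber}), shows that the ratio in Eq.~(\ref{twist}) is proportional to $(k+1-j)/(2k-1-2j)$. The value $\langle\Theta\rangle=\ell_1$ fixes the constant.

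\subsection{The Metric Function}

Put $\psi=-F/\rho^2$, and let $0$ and $1$ label the fibre and radial directions in an orthonormal frame. The curvature of the metric (\ref{ans}) is \cite{PP,Cor}
\begin{align}
R_{abcd}&=\psi I_{abcd}+\rho^{-2}K_{abcd},\qquad K=R^\B+N^2\psi\,\Theta,\nonumber\\
R_{0a0b}&=R_{1a1b}=(\psi+\tfrac12r\psi')\delta_{ab},\qquad R_{01ab}=2R_{0a1b}=\pm N\psi'J_{ab},\nonumber\\
R_{0101}&=\psi+2r\psi'+\tfrac12\rho^2\psi'' . \label{curv}
\end{align}
In particular, the curvature of a NUT can be bounded only if $R^\B$ is a multiple of $\Theta$.

The curvature and the Maxwell field are invariant under rotations of the $01$ plane. The $00$ and $11$ equations therefore coincide, and the $01$, $0a$ and $1a$ equations are empty. Given the $11$ equation and the Maxwell equation, the radial Bianchi identity implies the trace of the $ab$ equations. Their trace-free part is considered in Sec.~\ref{base}.

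The field strength has components $e=h'$ and $b=2Nh/\rho^2$, and the Maxwell equation is equivalent to
\[
\rho^2e'=2k(Nb-re),\qquad \rho^2b'=2(Ne-rb).
\]
Its solutions are rational in $r$ \cite{Aw,DH}, and satisfy
\begin{equation}
[\rho^{2k+2}(kb^2-e^2)]'=2(k-1)r\rho^{2k}(kb^2+e^2),\qquad
[\rho^{2k+2}eb]'=2N\rho^{2k}(kb^2+e^2). \label{mid}
\end{equation}
Define $\Lo f=r^2\rho^{-2k-2}(\rho^{2k+2}f/r)'$. Equations (\ref{mid}) give
\begin{equation}
\Lo S=b^2-\frac{e^2}{k},\qquad S\equiv\frac1k\Big(e^2-kb^2+\frac{(k-1)\,r\,e\,b}{N}\Big). \label{S}
\end{equation}

By Eq.~(\ref{twist}), $\langle(K/\rho^2)^j\rangle=\ell_jy^j$ with $y=(\kappa+N^2\psi)/\rho^2$. Here and below each power $\kappa^j$ is to be replaced by $\kappa_j$ after expansion. If $R^\B=\kappa\Theta$, then $\kappa$ is an ordinary number. Expanding the curvature about $\psi I$, the $11$ equation becomes
\begin{equation}
\sum_{j=0}^n\frac{\Upsilon^{(j)}(\psi)}{j!}\Big[(2k+1-2j)\ell_jy^j+j\,r\psi'\ell_{j-1}y^{j-1}\Big]=b^2-\frac{e^2}{k}. \label{rr}
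\end{equation}

The key observation is that the $\ell_j$ are moments of a positive measure. Let $Z>1$ be a random variable such that $T=1/Z$ has density proportional to $T^{k-1/2}(1-T)^{1/2}$ on $(0,1)$. Euler's beta integral gives, for $0\le j\le k$,
\begin{equation}
\E Z^j=\ell_j,\qquad \E\frac{Z^j}{Z-1}=(2k+1-2j)\ell_j,\qquad \E\frac1Z=\frac{2k+1}{2k+4}. \label{mom}
\end{equation}
Define
\begin{equation}
\Phi(r,\psi)=\E\Big[\frac{\Upsilon(\psi+yZ)}{\xi}\Big],\qquad \xi=1+\frac{N^2Z}{\rho^2}. \label{Phi}
\end{equation}
The substitution $s^2=N^2+\rho^2/Z$ yields
\[
\frac{\rho^{2k+2}}{r}\Phi=C_k\int_N^r(s^2-N^2)^{k+1/2}\Big(1-\frac{s^2}{r^2}\Big)^{1/2}
\Upsilon\Big(\frac{\kappa+\psi s^2}{s^2-N^2}\Big)\frac{ds}{s},
\]
where $C_k$ is a positive constant. Differentiating this along $\psi=\psi(r)$, we find
\[
\Lo\Phi=\E\frac{\Upsilon(\psi+yZ)}{Z-1}+r\psi'\,\E\,\Upsilon'(\psi+yZ).
\]
By Eq.~(\ref{mom}) this is the left side of Eq.~(\ref{rr}). The general solution is therefore
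\begin{equation}
\Phi(r,\psi)=S(r)+\frac{m\,r}{\rho^{2k+2}}, \label{main}
\end{equation}
with $m$ a mass parameter. The function $\Phi$ is a polynomial of degree $n$ in $\psi$. Its coefficients are rational in $r$ and tend to those of $\Upsilon$ as $r\to\infty$. Polynomial first integrals were already known \cite{CFQ,Cor}. What we add is the representation (\ref{Phi}) and the closed form (\ref{S}) for arbitrary potential.

\subsection{The Base Space}\label{base}

In Eq.~(\ref{curv}), the components carrying an index $0$ or $1$ involve the base variables only through $M_{\alpha\beta}$. The Maxwell stress is isotropic along $\B$. By the second fact above, the trace-free equations thus take the form
\begin{equation}
\sum_{j=1}^{\min(n,k-1)}\frac{f_j(r)}{\rho^{2j}}\,\G_j^\circ[K]=0, \label{tf}
\end{equation}
where $\G_j^\circ$ is the trace-free Lovelock tensor on $\B$. The coefficients are
\[
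f_j=\frac{(2k+1-2j)(2k-2j)}{(2k+1)\,2k\,j!}\,\Upsilon^{(j)}(\psi)+\cdots,
\]
where the omitted terms are polynomial in $\psi$, $r\psi'$, $N\psi'$ and $\rho^2\psi''$, and vanish with the last three. Moreover, $\G^\circ_j[K]$ equals $\G^\circ_j[R^\B]$ plus constant multiples of $(N^2\psi)^{j-i}\G_i^\circ[R^\B]$ with $i<j$.

It follows that Eq.~(\ref{main}) solves all the equations if $\G^\circ_j[R^\B]=0$ and $\kappa_j$ is constant for $j\le n$, in agreement with Ref.~\cite{Cor}. In the other direction we have the following.

\emph{In a generic theory, a solution on any interval of $r$ requires $\G_1^\circ[R^\B]=\G_2^\circ[R^\B]=0$. Among products of tori and projective spaces, only $T^{2k}$ and $(\CP^d)^{k/d}$ occur.}

Indeed, at a fixed point of $\B$, Eq.~(\ref{main}) makes $\psi$ an algebraic function of $r$. Equation (\ref{tf}) persists under analytic continuation to $r=\infty$. There $\psi$ tends to a simple, possibly complex, zero $\lambda_*$ of $\Upsilon$ and is analytic in $1/r$, so the omitted terms in $f_j$ tend to zero. The order $\rho^{-2}$ gives $\Upsilon'(\lambda_*)\G_1^\circ[R^\B]=0$, so $\B$ is Einstein. The order $\rho^{-4}$ then gives $\Upsilon''(\lambda_*)\G_2^\circ[R^\B]=0$ for $k\geq3$, while for $k=2$ this tensor vanishes identically. On an Einstein space $\G_2^\circ$ is a multiple of the trace-free part of $R_{acde}R_b{}^{cde}$. On a factor $\CP^d$ the latter tensor is $4g_{ab}/(d+1)$, so all factors have the same $d$.

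The space $S^2\times T^{2k-2}$ is not Einstein. \emph{The second conjecture is therefore false in every generic theory}, and the claim of Ref.~\cite{DH} that bolts exist over any base also fails. The metric functions given there for mixed products were derived from the $00$ equation, which does not imply Eq.~(\ref{tf}). The analogous restriction in Einstein gravity is known \cite{PP,MS}.

Equation (\ref{rr}) gives one more restriction. Suppose that (i) and (iii) hold, with $F$ continuously differentiable up to $r=N$. Then $-N^2\psi\to v_0=NF'(N)/2$ and $\rho^2\psi'\to0$, while $e$ and $b$ stay bounded. Multiplying by $\rho^{2n}$ and letting $r\to N$, we obtain
\begin{equation}
\Pi_n(v_0)=0,\qquad \Pi_n(v)\equiv\sum_{j=0}^n\binom nj\kappa_j(-v)^{n-j}. \label{Pi}
\end{equation}
If the Ricci tensor of $\B$ equals its metric, then $\kappa_1=1/(2k+2)$ and condition (ii) reads $v_0=\kappa_1$.

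\subsection{Regularity and the Critical Charge}\label{reg}

Let $\B$ be $\CP^k$, with $\kappa=1/(2k+2)$, or $T^{2k}$, with $\kappa=0$. Condition (iii) selects
\begin{equation}
h=(2k-1)V\frac{r}{\rho^{2k}}\int_N^r\frac{(s^2-N^2)^k}{s^2}\,ds,\qquad
b_0\equiv b(N)=e(N)=\frac{(2k-1)V}{(k+1)N}. \label{h}
\end{equation}
Here $V$ is the potential at infinity. It is related to the charge of Ref.~\cite{DH} by $|q|=2\sqrt\pi\,k!\,N^{2k-1}|V|/\Gamma(k-\frac12)$.

For a NUT, $\psi$ is bounded at $r=N$, which forces $m=0$. Set
\[
z=r/N,\qquad t=z^2-1,\qquad \psi_0=-\kappa/N^2,\qquad \psi=\psi_0+tx .
\]
Equation (\ref{main}) becomes
\begin{equation}
\Psi(t,x)\equiv\E\Big[\frac{\Upsilon(\psi_0+x(t+Z))}{t+Z}\Big]=\frac St,\qquad F=\kappa t-N^2t^2x, \label{Psi}
\end{equation}
and the curvature along $\B$ is $\psi I+x\Theta$. Both sides of Eq.~(\ref{Psi}) are analytic at $t=0$.

For $\CP^k$, a branch of simple roots $x(t)$ gives a smooth nut. To see this, give $\tau$ the period $2\pi N/\kappa$ and put $t=\varrho^2$. Then $\eta=(\kappa/N)(d\tau+N\mathcal A)$ is the standard contact form of $S^{2k+1}$. The metric is $N^2/\kappa$ times the flat metric of $\mathbb C^{k+1}$, plus multiples of $(\varrho\,d\varrho)^2$ and $(\varrho^2\eta)^2$ with coefficients analytic in $\varrho^2$. Likewise $A$ is an analytic multiple of $\varrho^2\eta$. If $F>0$ for $r>N$ and $\psi$ is bounded, the metric is complete.

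We next show that $S$ has a definite sign. Take $V>0$. The Maxwell equation $(\rho^{2k}h')'=4kN^2\rho^{2k-4}h$ shows that $h$ increases from $0$ to $V$. The positive ratio $\nu=e/b$ satisfies $\nu=1$ at $z=1$ and
\begin{equation}
t\frac{d\nu}{dz}=2k-2(k-1)z\nu-2\nu^2=-\frac{2kS}{b^2}. \label{ric}
\end{equation}
As long as $\nu^2<k$ we have $\Lo S>0$, hence $S>0$, and $\nu$ decreases. Thus $S>0$ and $0<\nu<1$ for all $r>N$. Write $S=V^2\hat S$ and $W=\Lo\hat S>0$. By Eq.~(\ref{mid}),
\begin{equation}
\frac{d\ln W}{d\ln\rho}=2(k-1)\frac{k+\nu^2}{k-\nu^2}-2(k+1). \label{logW}
\end{equation}
So $W$ is decreasing, and $\ln W$ is strictly concave in $\ln\rho$. Also $W\le4N^2/\rho^4$, which gives $\hat S=O(r^{-4})$ at infinity.

Suppose now that $\B=\CP^k$, $\Lambda\le0$ and $\Upsilon'\ge c>0$ on $[0,\infty)$. Then Eq.~(\ref{Phi}) gives $\Phi(r,0)\ge c\kappa/r^2$. The ratio $\Phi(r,0)/\hat S$ therefore diverges at $r=N$ and at infinity, and we may define
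\begin{equation}
V_{\rm crit}^2=\min_{r>N}\frac{\Phi(r,0)}{\hat S(r)}>0 . \label{Vc}
\end{equation}
\emph{If all $a_j\ge0$, this minimum is the only stationary point of the ratio.} Indeed,
\[
U\equiv\Lo\Phi(r,0)=\sum_ja_j(2k+1-2j)\ell_j\kappa^j\rho^{-2j}
\]
is log-convex in $\ln\rho$. Hence $U/W$, which diverges at both ends, first decreases and then increases strictly. The ratio in Eq.~(\ref{Vc}) is a weighted mean of $U/W$ over $(N,r)$, and is stationary only where it equals $U/W$. This cannot happen while $U/W$ decreases, and afterwards can happen only once. The pair of equations used in Ref.~\cite{DH} to locate the critical charge thus determines it uniquely.

For $T^{2k}$ we have $\Phi(r,0)=a_0\sigma$, where $\sigma=\E\,\xi^{-1}$ obeys $\Lo\sigma=2k+1$. Since $W$ decreases, so does $S/\sigma$. Consequently $\Phi(r,0)/t>S/t$ for all $t\ge0$ if and only if
\begin{equation}
(k-1)b_0^2<-\Lambda . \label{tor}
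\end{equation}

\section{Gauss-Bonnet Solutions}\label{gb}

In this section $n=2$, $\alpha>0$ and $\Delta>0$.

\subsection{Taub-NUT Solutions}

\emph{A NUT, extremal or not, can exist only over a base of constant holomorphic sectional curvature.} By Sec.~\ref{base}, $\B$ is Einstein, so $K_1=R^\B-\kappa_1\Theta$ has vanishing Ricci tensor. Equation (\ref{twist}) then gives
\[
\Pi_2(v)=(v-\kappa_1)^2+\frac{\langle K_1^2\rangle}{\ell_2}
=(v-\kappa_1)^2+\frac{(2k-4)!}{(2k)!\,\ell_2}\,(K_1)_{abcd}(K_1)^{abcd}.
\]
This has a real zero only if $K_1=0$. The last term is the density in the Chern number inequality of Chen and Ogiue \cite{CO}. A compact base must therefore be $\CP^k$ in the non-extremal case and flat in the extremal case.

Our main result for this theory is the following. \emph{Let $\B=\CP^k$ and $\Lambda\le0$. A regular NUT exists if and only if $|V|<V_{\rm crit}$ and}
\begin{equation}
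(k+1)(2k+1)\Delta+\frac{4(k^2-1)}{k}\,a_2b_0^2>3\Big(1-\frac{a_2}{(k+1)N^2}\Big)^2 . \label{GB}
\end{equation}
\emph{It is then unique.}

To prove this, write $\Upsilon_0=\Upsilon(\psi_0)$, $\Upsilon_0'=\Upsilon'(\psi_0)$ and $\chi=\E\,\xi=1+\ell_1/t$. Equation (\ref{Psi}) is quadratic, and the root which approaches the vacuum with $\Upsilon'>0$ is
\begin{equation}
x=\frac{-\Upsilon_0'+\sqrt{\mathcal D}}{2a_2(t+\ell_1)},\qquad
\mathcal D(t)=\Delta-4a_2\big[\Upsilon_0(\sigma\chi-1)-S\chi\big]. \label{root}
\end{equation}
We used $\Upsilon_0'^2-4a_2\Upsilon_0=\Delta$. At $t=0$, Eqs.~(\ref{S}) and (\ref{mom}) give
\[
\sigma\chi-1=\frac{3}{(k+2)(2k-1)},\qquad S\chi=R_0(\sigma\chi-1),\qquad R_0\equiv\frac{(k^2-1)b_0^2}{3k}.
\]
Substitution shows that the inequality (\ref{GB}) is exactly $\mathcal D(0)>0$. We must show that it implies $\mathcal D>0$ everywhere.

If $Z'$ is an independent copy of $Z$, then
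\begin{equation}
\sigma\chi-1=\frac12\,\E\frac{(Z-Z')^2}{(t+Z)(t+Z')}, \label{var}
\end{equation}
which decreases to zero with strictly negative derivative. We claim that
\begin{equation}
S\chi\ge R_0(\sigma\chi-1)\qquad\text{for all }t\ge0. \label{key}
\end{equation}
Granting this, we have
\begin{equation}
\mathcal D(t)\ge\Delta-4a_2(\Upsilon_0-R_0)(\sigma\chi-1)\ge\min\{\mathcal D(0),\Delta\}. \label{Dmin}
\end{equation}

For the claim we may assume $V>0$. A direct computation gives $\Lo(\sigma-1/\chi)=2\ell_1(\ell_1-1)/(t+\ell_1)^2$. After integration from $r=N$, Eq.~(\ref{key}) will follow from
\[
b^2(t+\ell_1)^2(k-\nu^2)\ge(k-1)\ell_1^2b_0^2 .
\]
Differentiating Eq.~(\ref{h}) gives $2(2k-1)V=Nb\,[(2k-1)t+2k+2z\nu]$. The required inequality thus becomes
\begin{equation}
1-\nu^2\ge(k-1)\epsilon(2+\epsilon),\qquad \epsilon=\frac{2(z\nu-1)}{(2k-1)t+2k+2}>-1 . \label{eps}
\end{equation}
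It is immediate if $\epsilon\le0$. Otherwise, consider $\bar\nu=(k+2)/[(k-1)z+3]$, which satisfies
\[
t\frac{d\bar\nu}{dz}-\big[2k-2(k-1)z\bar\nu-2\bar\nu^2\big]=\frac{3(k-1)(k-2)(z-1)^2}{[(k-1)z+3]^2}\ge0 .
\]
By Eq.~(\ref{ric}), $\bar\nu-\nu$ vanishes at $z=1$ and increases wherever it is negative. Hence $\nu\le\bar\nu$.

Put $\gamma=(z-1)/[(k-1)z+3]$, so that $1-\bar\nu=(k-1)\gamma$ and $z\bar\nu-1=3\gamma$. Then $1-\nu^2\ge(k-1)\gamma(1+1/z)$. On the other hand,
\[
\epsilon\le\frac{6\gamma}{3t+6}\le\frac{\gamma}{z}\le z-1,
\]
and so $\epsilon(2+\epsilon)\le\gamma(1+1/z)$. This proves Eqs.~(\ref{eps}) and (\ref{key}).

If $\mathcal D(0)>0$, the root (\ref{root}) is therefore simple for all $t\geq0$ and the nut is smooth. If $\mathcal D(0)<0$, there is no real root near the nut. If $\mathcal D(0)=0$, Eqs.~(\ref{var}) and (\ref{Dmin}) show that $\mathcal D$ has a simple zero at $t=0$. The curvature component $x$ then contains a term linear in the distance from the nut, and the metric is not smooth.

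Finally, $\partial_\psi\Phi(r,0)=\E\,\Upsilon'(\kappa Z/\rho^2)>0$. The larger root $\psi$ is thus negative exactly when $\Phi(r,0)>S$. So $F>0$ for all $r>N$ if and only if $|V|<V_{\rm crit}$, which completes the proof.

The bound (\ref{Dmin}) also holds for $\kappa=0$. An extremal NUT over $T^{2k}$ with $F>0$ therefore exists when Eq.~(\ref{tor}) holds together with Eq.~(\ref{GB}), whose right side is now replaced by $3$.

\subsection{Six Dimensions}

For $k=2$ one has $q=8N^3V$ and $\hat S=4(z-1)/[N^2(z+1)^5]$. With $\Lambda=0$ and $\bar\alpha=\alpha/N^2$, our two conditions are
\begin{equation}
\frac{\bar\alpha^2-\bar\alpha-1}{3\bar\alpha}<V^2<\min_{z>1}\frac{(z+1)^2}{12(z-1)}\Big(z+3+\frac{4\bar\alpha}{z-1}\Big).
\end{equation}
As $\alpha\to0$ the upper bound gives $q_{\rm crit}^2=\frac{32}{3}(11+5\sqrt5)N^6$, the value found in Ref.~\cite{DH}. The lower bound is absent from the four conditions of that paper.

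For $\bar\alpha\ge(1+\sqrt5)/2$ there is no uncharged regular NUT. Charged ones still exist, since the two bounds lie on opposite sides of $\bar\alpha/3$. For $T^4$ with $N=1$ and $\Lambda=-2$, Eq.~(\ref{tor}) gives $q_{\rm crit}=8\sqrt2\approx11.31$, close to the numerical value $11.322$ reported in Ref.~\cite{DH}.

\section{Solutions of Arbitrary Order}\label{lov}

\subsection{Taub-NUT Solutions}

\emph{Let $\B=\CP^k$ and $\Lambda\le0$, and suppose that either}

(a) \emph{$\Upsilon'>0$ on the real line, or}

(b) \emph{$\Upsilon$ is convex and $\E[Z^{-1}\Upsilon(\psi_0+xZ)]<0$ for some real $x$.}

\noindent\emph{Then a regular NUT exists if and only if $|V|<V_{\rm crit}$, and it is unique.}

The average in (b) is an explicit polynomial in $x$, by Eq.~(\ref{mom}). If it is positive for all $x$, Eq.~(\ref{Psi}) with $V=0$ has no real root at the nut. Condition (b) is thus sharp for uncharged solutions, up to the borderline case.

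In case (a), $\partial_x\Psi=\E\,\Upsilon'>0$, and the polynomial $\Psi$ takes every real value. Equation (\ref{Psi}) has exactly one real root for each $t\ge0$, and this root is simple.

In case (b), $\Psi$ is convex in $x$, and we show that it takes a negative value for every $t$. Put
\[
c_t=\E(t+Z)^{-1},\qquad Y_t=\frac1{c_t(t+Z)},\qquad \varphi(Y)=Y\,\Upsilon(\psi_0+w/Y).
\]
Then $\varphi$ is convex for $Y>0$, and $\Psi(t,c_tw)=c_t\,\E\varphi(Y_t)$. We use the standard single-crossing argument \cite{KN}. For $t'>t$, the difference $Y_t-Y_{t'}$ has mean zero and changes sign once, from positive to negative, as $Z$ increases. Since $\varphi'(Y_{t'})$ is nonincreasing in $Z$,
\[
\E\varphi(Y_t)-\E\varphi(Y_{t'})\ge\E\big[\varphi'(Y_{t'})(Y_t-Y_{t'})\big]\ge0 .
\]
A value of $w$ for which $\E\varphi(Y_0)<0$ therefore works for all $t$, and in the limit gives $\Upsilon(\psi_0+w)<0$. As $S\ge0$, Eq.~(\ref{Psi}) has exactly two simple real roots for all $t$. We take the larger one.

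In both cases $\psi$ tends to the unique zero of $\Upsilon$ with $\Upsilon'>0$, and $\partial_\psi\Phi(r,0)>0$. Hence $F>0$ is equivalent to $\Phi(r,0)>S$, and Sec.~\ref{reg} completes the proof.

We now turn to the existence part of the first conjecture. \emph{Fix $k$, $N$, $\Lambda$ and $V$. For all sufficiently small $a_2,\dots,a_n$, of either sign, there is a NUT over $\CP^k$ which is smooth at $r=N$, has $F$ defined for all $r\ge N$, and tends to the Einstein-Maxwell solution as the couplings vanish. It is regular if the latter is regular.}

Put $x=w/(1+t)$ and multiply Eq.~(\ref{Psi}) by $1+t$. We obtain a polynomial equation for $w$ whose coefficients are affine in the $a_j$ and continuous on the compact interval $0\le t\le\infty$. For Einstein gravity its derivative in $w$ is identically $1$. The implicit function theorem gives a simple root, uniformly in $t$, and $\psi$ converges uniformly to its Einstein value.

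If $\Lambda<0$, the regular Einstein solution has $\psi$ bounded above by a negative constant, so $F>0$ persists. If $\Lambda=0$, this argument covers $t\le1$. For $t\ge1$ we regard $\rho^2\Phi=\rho^2S$ as a polynomial equation for $F$, whose coefficients are again continuous up to $t=\infty$. Thus $F$ converges uniformly to the Einstein function, which is positive and tends to $\ell_1\kappa>0$. This proves the statement.

The same arguments apply to $T^{2k}$. In case (a), or for small enough couplings, Eq.~(\ref{tor}) gives $x<0$ for all $t\geq0$, and hence an extremal NUT with $F>0$. In case (a) this bound is sharp and is independent of the higher couplings. The second conjecture therefore survives for the torus with $\Lambda<0$.

\subsection{Product Base Spaces}

The converse part of the first conjecture was examined in Refs.~\cite{DM,DH,HD} for products of tori and projective spaces. We show the following.

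\emph{In a generic theory, no such product other than $\CP^k$ admits a non-extremal NUT, provided that $n\le3$, or $k\le7$, or the curved factors are all 2-spheres, or $k$ exceeds an absolute constant.}

The torus is excluded by Eq.~(\ref{Pi}). By Sec.~\ref{base} it remains to take $\B=(\CP^d)^{k/d}$ with $d<k$, and to prove that
\[
\mu_n\equiv(2k+2)^n\Pi_n(\kappa_1)\neq0 .
\]
Let $k^{\underline j}=k(k-1)\cdots(k-j+1)$. By Eq.~(\ref{ber}),
\[
[e^{\hat g+\varepsilon\hat R^\B}]=\sum_j k^{\underline j}(k+1)^{\underline j}\kappa_j\frac{(2\varepsilon)^j}{j!},
\]
and the left side is multiplicative under products of spaces. Hence
\begin{equation}
\mu_n=\sum_{j=0}^n(-1)^{n-j}\frac{n^{\underline j}(k+1)^jc_j}{k^{\underline j}(k+1)^{\underline j}},\qquad
\sum_jc_j\varepsilon^j=\Big[1+\sum_{i=1}^d\binom di\frac{d^{\,\underline{i-1}}}{(d+1)^{i-1}}\varepsilon^i\Big]^{k/d}. \label{mu}
\end{equation}
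We have seen that $\mu_2>0$. For $n=3$, and so $k\ge3$, Eq.~(\ref{mu}) gives
\[
\mu_3=\frac{2(k-d)[(d+7)k-11d-5]}{(d+1)^2k(k-1)^2(k-2)},
\]
which is positive because $k\ge2d$.

For $d=1$, the numbers $(2k+2)^j\kappa_j=(k+1)^j/(k+1)^{\underline j}$ are the moments of the density proportional to $X^{-k-3}e^{-(k+1)/X}$ on $X>0$. The $\mu_j$ are its central moments. Integration by parts gives
\[
(k+1-j)\mu_{j+1}=j(2\mu_j+\mu_{j-1}),\qquad \mu_0=1,\quad\mu_1=0 .
\]
So $\mu_n>0$ for $2\le n\le k$.

For general $d$ we use divisibility. Since $c_1=k$, Eq.~(\ref{mu}) can be written as
\[
\frac{(-1)^n\mu_n}{n-1}=-1+\sum_{j=2}^n(-1)^jT_j,\qquad
T_j=\Big(\frac{k+1}{d+1}\Big)^{j-1}\frac{n\binom{n-2}{j-2}(d+1)^{j-1}c_j}{(j-1)\,j!\binom k{j-1}\binom kj},
\]
where $(d+1)^{j-1}c_j$ is an integer. Let $k'$ be the numerator of $(k+1)/(d+1)$ in lowest terms, and let $P$ be the largest prime power dividing $k'$, with prime $p$.

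The $p$-part of $j!$ is at most $2^{j-1}$. By Kummer's theorem, the $p$-part of $\binom kj$ is at most $k$. It equals $1$ for $j<P$, because $P$ divides $k+1$. The $p$-part of $T_j$ is therefore at least $(P/2)^{j-1}/(j-1)$ for $j<P$, and at least this quantity divided by $k^2$ otherwise. Suppose that
\begin{equation}
P\ge5,\qquad (P/2)^{P-1}>(P-1)k^2 . \label{padic}
\end{equation}
Then every nonzero $T_j$ has positive $p$-adic valuation, and so $\mu_n\neq0$ for all $2\le n\le k$.

The number $G=\gcd(k+1,d+1)$ divides $k/d-1$, which gives $k+1\ge G^2$ and $k'\ge\sqrt{k+1}$. Hanson's bound \cite{Ha} states that $\mathrm{lcm}(1,\dots,P)<3^P$. Hence $k'<3^P$ and $k^2<81^P$. So $P\to\infty$ as $k\to\infty$, and Eq.~(\ref{padic}) holds for all large $k$, whatever $d$ is.

For $k\le7$, the remaining cases are $k=6$, where $P=7$ satisfies Eq.~(\ref{padic}), and $(k,d,n)=(4,2,4)$, where $\mu_4=23/54$. This completes the proof.

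At odd order, condition (ii) cannot be dropped from this statement. For $(S^2)^k$, the density above shows that $\Pi_n>0$ for even $n$. For odd $n\geq3$, $\Pi_n'=-n\Pi_{n-1}<0$, so $\Pi_n$ has one real zero $v_0>\kappa_1$, and it is simple. The polynomial $t^{n-1}\Phi$ is analytic at $t=0$, where it reduces to a nonzero multiple of $\Pi_n(-N^2\psi)$. There is thus a solution near $r=N$ with $F(N)=0$ and $F'(N)=2v_0/N$, which ends in a singular cone.

\subsection{Taub-Bolt Solutions}

In case (a), with $\B=\CP^k$, Eq.~(\ref{main}) has a unique real root for every $r>N$ and every mass and charge, and the root is simple. Bolts are therefore free of branch singularities.

As an application, take $h=0$ and all $a_j\ge0$, and choose $m$ so that $F(r_b)=0$ for a given $r_b>N$. Since $U>0$, we have $F>0$ for all $r>r_b$. Equation (\ref{rr}) gives
\[
F'(r_b)=\frac{\rho^2U}{r\,\E\,\Upsilon'(\kappa Z/\rho^2)}\bigg|_{r=r_b}.
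\]
The metric closes smoothly on the line bundle $\mathcal O(-i)$ over $\CP^k$ when $F'(r_b)=2\kappa i/N$. As $r_b\to N$, $F'(r_b)$ tends to $2\kappa(k+2-n)/(nN)$. As $r_b\to\infty$, it tends to $\infty$ if $\Lambda<0$ and to $0$ if $\Lambda=0$. By continuity, complete bolts exist for every positive integer $i>(k+2-n)/n$ when $\Lambda<0$, and for every positive integer $i<(k+2-n)/n$ when $\Lambda=0$.

\section{Concluding Remarks}\label{con}

We have written the Taub-NUT equation of Lovelock-Maxwell gravity as a positive average of the vacuum polynomial, and used it to pass from local to global solutions. In Gauss-Bonnet-Maxwell gravity with $\alpha>0$, $\Delta>0$ and $\Lambda\le0$, the regular NUTs are now classified in all even dimensions. They have base $\CP^k$ and obey the two inequalities $|V|<V_{\rm crit}$ and (\ref{GB}). At higher order we found the sharp critical charge for monotonic and for suitable convex $\Upsilon$.

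The existence part of the first conjecture holds at every order. The second conjecture fails in generic theories as soon as a sphere is included, because the equations along the base are violated. It remains valid for the torus under the conditions given above.

Some questions are left open. We have not proved the converse part of the first conjecture for a finite set of bases $(\CP^d)^{k/d}$ with $d\ge2$ and $k\ge8$, at orders $n\ge4$. For these it is reduced to the nonvanishing of the rational numbers (\ref{mu}). For a general K\"ahler base at order $n\geq3$ we have only the criterion (\ref{Pi}). Our restrictions on the base assume generic couplings, and so do not cover the dimensionally continued theory used in Ref.~\cite{HD}. They also refer to the ansatz (\ref{ans}). It would be interesting to know whether mixed products can be recovered by giving each factor its own warping function.

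\end{document}
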